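\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\def\Scl{\Sigma\mathrm{cl}}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cl{\mathrm{cl}}
\def\bdd{\mathrm{bdd}}
\def\Cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\M{\mathfrak M}
\def\C{\mathcal C}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
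\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{One-basedness without canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}For any independence relation in any theory, a type
analysable in weakly one-based types is weakly one-based, and a type
analysable in non-$n$-ample types is not $n$-ample.\end{abstract}
\maketitle

\section{Introduction}
In a simple theory, {\em one-basedness} of a type $p$ over $A$ means that
every tuple $a$ of realizations of $p$ is independent from every
$B\supseteq A$ over $\bdd(Aa)\cap\bdd(B)$. Wagner \cite[Theorem 11]{wa04}
proved that this property, and more generally $\Sigma$-basedness, passes
from the steps of an analysis to the type being analysed; special cases had
been obtained by Hrushovski \cite{hr} and Chatzidakis \cite{ch}. Palac\'\i n
and Wagner \cite{pw} later extended the theorem to every level of the ample
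hierarchy of Pillay \cite{pi} and Evans \cite{ev}, which begins with
one-basedness and CM-triviality. The proofs in \cite{wa04} and \cite{pw}
rest on canonical bases, and assume that the theory is simple.

We shall remove the hypothesis of simplicity, at all levels of the
hierarchy (Theorem \ref{main}). Our result holds for every independence
relation in the sense of Adler \cite{ad}, strict or not, and in particular
for thorn-independence in every rosy theory. Neither canonical bases, nor
the independence theorem, nor a rank is needed. In this generality the
intersections of closed sets in the definition of ampleness have to be
expressed through independence. This changes nothing when canonical bases
exist, and at the first level it gives exactly the {\em weak one-basedness}
introduced by Berenstein and Vassiliev \cite{bv} for geometric theories and
studied further in \cite{bbkop}. Some such reformulation is unavoidable:
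if one-basedness is defined by intersecting algebraic closures, Wagner's
theorem fails in a structure interpretable in an ordered vector space
(Example \ref{torus}).

The preservation theorems for $\Sigma$-basedness and
non-$n$-$\Sigma$-ampleness are the special case of independence over
$\Sigma$-closures. As new consequences, ampleness reduces to regular types
in superrosy theories, and to types of rank one in rosy theories of finite
rank. We also show that a $\Sigma$-based type need not be strongly
$\Sigma$-based, which refutes a conjecture from \cite{pw} (Example
\ref{vector}). As in \cite{pw}, the main proof transports a witness to
ampleness by means of a domination statement. However, the dominating tuple
can no longer be found in the closure of the given one. We shall construct
it outside, passing back and forth between two dependent tuples by
independent sequences.

We work in a monster model $\M$ of a complete theory $T$. Elements are taken
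from $\M$, from $\M^{eq}$ or from $\M^{heq}$; the choice is arbitrary in
Sections 2 and 3. Sets and tuples are small but possibly infinite, except
that closures may be large. We write $a_{<i}$ for $(a_j:j<i)$, and
$\equiv_A$ for conjugacy over $A$. A partial type is {\em over} $A$ if its
domain is contained in $A$.

\section{Analysability}
\begin{definition} An {\em independence relation} is an
automorphism-invariant ternary relation $\ind$ on small sets which
satisfies:
\begin{itemize}
\item {\em Symmetry:} $a\ind_Ab$ if and only if $b\ind_Aa$.
\item {\em Transitivity:} $a\ind_Abc$ if and only if $a\ind_Ab$ and
$a\ind_{Ab}c$.
\item {\em Finite character:} If $a\ind_AB_0$ for all finite
$B_0\subseteq B$, then $a\ind_AB$.
\item {\em Extension:} For all $a,A,B$ there is $a'\equiv_Aa$ with
$a'\ind_AB$.
\item {\em Local character:} For every $a$ there is a small cardinal
$\kappa(a)$ such that every $B$ has a subset $B_0$ with $|B_0|<\kappa(a)$
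and $a\ind_{B_0}B$.
\end{itemize}
The associated {\em closure} is $\cl(A)=\{x:x\ind_Ax\}$.\end{definition}
These axioms are equivalent to those of \cite[Chapter 1]{ad}. We fix such a
relation, and use symmetry and transitivity freely. To {\em choose}
$x\ind_YZ$ means to replace $x$ by a $Y$-conjugate with this property.
Extension gives $A\ind_AB$, so elements of the base can be added to either
side of an independence.

If $x\in\cl(A)$, then $x\ind_Ax$ and $x\ind_{Ax}B$ yield $x\ind_AB$ for all
$B$. Hence $\cl$ is monotone, and by finite character $a\ind_AB$ for all
tuples $a\subseteq\cl(A)$. It follows that $a\ind_Ab$ implies $a'\ind_Ab$
for all $a'\subseteq\cl(Aa)$, and therefore $\cl(Aa)\cap\cl(Ab)=\cl(A)$. In
particular $\cl(Aa)=\cl(A)$ for $a\subseteq\cl(A)$.

\begin{lemma}\label{chain} Let $a$ be a tuple.
\begin{enumerate}
\item There is a small cardinal $\kappa$ such that in every increasing
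sequence of sets $(B_i:i<\kappa)$ we have $a\ind_{B_i}B_{i+1}$ for some $i$.
\item If $\C$ is a non-empty class of sets closed under unions of small
chains, there is $B\in\C$ such that $a\ind_BB'$ whenever
$B\subseteq B'\in\C$.\end{enumerate}\end{lemma}
\begin{proof} Take an infinite regular $\kappa\ge\kappa(a)$. Then $a$ is
independent from $\bigcup_{i<\kappa}B_i$ over a subset of some $B_i$, which
proves (1). If (2) failed, we could build a counterexample to (1) inside
$\C$, taking unions at limit stages.\end{proof}

For the rest of this section $\Phi$ is a family of partial types, which is
$\emptyset$-invariant unless stated otherwise.

\begin{definition} A type $\tp(a/A)$ is {\em foreign} to $\Phi$ if
$a\ind_Bb$ whenever $B\supseteq A$, $a\ind_AB$, and $b$ realizes a member of
$\Phi$ over $B$. A partial type $\rho$ over $A$ is
\begin{itemize}
\item {\em almost $\Phi$-internal} if each $a\models\rho$ lies in
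$\cl(B\bar b)$ for some $B\supseteq A$ with $a\ind_AB$ and some tuple
$\bar b$ of realizations of members of $\Phi$ over $B$.
\item {\em $\Phi$-analysable} if each $a\models\rho$ lies in
$\cl(Aa_{<\alpha})$ for some sequence $(a_i:i<\alpha)$ in $\cl(Aa)$ with
every $\tp(a_i/Aa_{<i})$ almost $\Phi$-internal.
\item {\em weakly $\Phi$-analysable} if $a\subseteq\cl(B)$ whenever
$a\models\rho$, $B\supseteq A$ and $\tp(a/B)$ is foreign to $\Phi$.
\end{itemize}\end{definition}
By induction and finite character, foreignness gives $a\ind_B\bar b$ also
for tuples $\bar b$ of realizations. We shall only need weak analysability,
which does not ask for the steps of an analysis to exist in $\cl(Aa)$.

\begin{lemma}\label{weak} A $\Phi$-analysable partial type is weakly
$\Phi$-analysable.\end{lemma}
\begin{proof} Let $(a_i:i<\alpha)$ be an analysis of $a$ over $A$, and
suppose $B\supseteq A$ and $\tp(a/B)$ is foreign to $\Phi$. Assume
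inductively that $A_i=Aa_{<i}\subseteq\cl(B)$. Take $D\supseteq A_i$ with
$D\ind_{A_i}a_i$, and $\bar b$ realizing members of $\Phi$ over $D$, such
that $a_i\subseteq\cl(D\bar b)$. Choose $D\bar b\ind_{A_ia_i}Ba$. Then
$D\ind_{A_i}Ba$, so $a\ind_{BA_i}D$; since $a\ind_BA_i$ we get $a\ind_BD$.
Foreignness now yields $a\ind_BD\bar b$, whence
$$a_i\subseteq\cl(Ba)\cap\cl(BD\bar b)=\cl(B).$$
Thus $a\subseteq\cl(Aa_{<\alpha})\subseteq\cl(B)$.\end{proof}

\begin{definition} A {\em $\Phi$-link from $a$ to $c$ over $A$} is a pair
$(B,\bar b)$, where $B\supseteq A$ and $\bar b$ is a finite tuple of
realizations of members of $\Phi$ over $B$, such that
$$B\ind_Ac,\qquad B\bar b\ind_{Aa}c\qquad\text{and}\qquad\bar b\nind_Bc.$$
The link is {\em free} if moreover $B\ind_Aac$.\end{definition}

\begin{lemma}\label{exist} Let $a$ be a tuple of realizations of weakly
$\Phi$-analysable partial types over $A$. If $a\nind_Ac$, there is a
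$\Phi$-link from $a$ to $c$ over $A$.\end{lemma}
\begin{proof} Let $\C$ be the class of all $B\supseteq A$ with $B\ind_Ac$
and $B\ind_{Aa}c$. It contains $A$, and is closed under unions of chains by
finite character. Take $B\in\C$ as in Lemma \ref{chain}(2). Since
$B\ind_Ac$ and $a\nind_Ac$, one of the realizations $a'$ which make up $a$
does not lie in $\cl(B)$. So $\tp(a'/B)$ is not foreign to $\Phi$: there are
$B'\supseteq B$ with $a'\ind_BB'$, and $b$ realizing a member of $\Phi$ over
$B'$, such that $a'\nind_{B'}b$. Choose $B'b\ind_{Ba'}ac$.

Then $B'\ind_Bac$, whence $B'\ind_Ac$. Moreover $B'b\ind_{Ba}c$, whence
$B'b\ind_{Aa}c$. But $a\nind_BB'b$, so $B'b\notin\C$. Therefore
$B'b\nind_Ac$, that is $b\nind_{B'}c$, and $(B',b)$ is a link.\end{proof}

The parameters of this link may well depend on $a$. The next lemma corrects
this, at the price of reversing the direction. It takes over the role which
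internality of canonical bases plays in \cite[Section 2]{pw}; the way local
character is applied to an independent sequence is borrowed from Kim's proof
of symmetry, as presented in \cite[Section 1.2]{ad}.

\begin{lemma}\label{reverse} Suppose only that $\Phi$ is $A$-invariant. If
there is a $\Phi$-link from $a$ to $c$ over $A$, then there is a free
$\Phi$-link from $c$ to $a$ over $A$. Hence there is also a free one from
$a$ to $c$.\end{lemma}
\begin{proof} Let $(B,\bar b)$ be a link from $a$ to $c$, and let $x$
enumerate $B\bar b$. Take $\kappa$ as in Lemma \ref{chain}(1) for $c$, and
$Ac$-conjugates $x_i=B_i\bar b_i$ of $x$ with $x_i\ind_{Ac}x_{<i}$ for all
$i<\kappa$. There is $j<\kappa$ with $c\ind_{Ax_{<j}}x_j$. Applying an
automorphism over $Ac$ we may assume $x_j=x$. Put $I=x_{<j}$, and choose
$I\ind_{Acx}a$. Then
$$x\ind_{AI}c\qquad\text{and}\qquad I\ind_{Ac}ax.$$
The second independence gives $x\ind_{Aac}I$. As $x\ind_{Aa}c$, we obtain
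$x\ind_{Aa}I$.

We claim that $I\nind_Aa$. Otherwise $I\ind_Aax$, so $x\ind_AI$. Together
with $x\ind_{AI}c$ this yields $x\ind_Ac$, contradicting $\bar b\nind_Bc$.

Put $B'=A\cup\bigcup_{i<j}B_i$. For $i<j$ we have $B_i\ind_Ac$ and
$B_i\ind_{Ac}B_{<i}$, whence $B_i\ind_{AB_{<i}}c$. By induction and finite
character $B'\ind_Ac$, and $I\ind_{Ac}a$ improves this to $B'\ind_Aac$. The
claim now implies $I\nind_{B'}a$. So there is a concatenation $\bar b'$ of
finitely many $\bar b_i$ with $i<j$ such that $\bar b'\nind_{B'}a$. Its
entries realize members of $\Phi$ over $B'$ by $A$-invariance, and
$B'\bar b'\ind_{Ac}a$. Thus $(B',\bar b')$ is a free link from $c$ to $a$.

For the last assertion, apply the first one again.\end{proof}

The following is our substitute for the domination theorem of
\cite[Section 3]{pw}. Note that it produces a single member of $\Phi$.

\begin{proposition}\label{dom} Let $a$ be a tuple of realizations of weakly
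$\Phi$-analysable partial types over $A$, suppose $a\nind_Ac$, and let $d$
be any tuple. Then there are $B\supseteq A$, some $\pi\in\Phi$ over $B$, and
a finite tuple $\bar b$ of realizations of $\pi$ with
$$B\ind_Aacd,\qquad\bar b\ind_{Ba}cd\qquad\text{and}\qquad
\bar b\nind_Bc.$$\end{proposition}
\begin{proof} By Lemmas \ref{exist} and \ref{reverse} there is a free
$\Phi$-link $(D,e_0\ldots e_m)$ from $a$ to $c$ over $A$. Let $k$ be minimal
with $e_0\ldots e_k\nind_Dc$, and let $\pi\in\Phi$ be a partial type over
$D$ realized by $e_k$. Then $(De_{<k},e_k)$ is a $\{\pi\}$-link from $a$ to
$c$ over $D$. The family $\{\pi\}$ is $D$-invariant, so Lemma \ref{reverse}
provides a free $\{\pi\}$-link $(B,\bar b)$ from $a$ to $c$ over $D$. We
have $\bar b\ind_{Ba}c$ and $\bar b\nind_Bc$; moreover $B\ind_Dac$ and
$D\ind_Aac$ give $B\ind_Aac$. Finally choose $B\bar b\ind_{Aac}d$, replacing
$\pi$ by the corresponding conjugate. The assertion follows by
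transitivity.\end{proof}

\section{Ampleness}
We keep the independence relation $\ind$. The next definition says that two
tuples have nothing in common, without presuming that what they share is
coded by an element. It is suggested by the intersection property of
\cite[Chapter 3]{ad}; its premise is known in information theory as the
double Markov condition.

\begin{definition} Two tuples $a$ and $b$ are {\em disjoint} over $A$ if
every tuple $c$ with $c\ind_{Aa}b$ and $c\ind_{Ab}a$ satisfies
$c\ind_Aab$.\end{definition}

\begin{remark}\label{inter} Disjointness implies
$\cl(Aa)\cap\cl(Ab)=\cl(A)$, as we may take for $c$ any element of the
intersection. The converse holds for forking in a simple theory (in
$\M^{heq}$), since for $c$ as in the definition $\Cb(c/\bdd(Aab))$ lies in
both $\bdd(Aa)$ and $\bdd(Ab)$. For the same reason it holds for any strict
independence relation with weak canonical bases in the sense of
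\cite[Definition 3.19]{ad}. See also Proposition \ref{generic}.\end{remark}

\begin{lemma}\label{disj} Suppose $a$ and $b$ are disjoint over $A$.
\begin{enumerate}
\item If $B\supseteq A$ and $B\ind_Aab$, then $a$ and $b$ are disjoint over
$B$.
\item If $b'\ind_{Ab}a$, then $a$ and $b'$ are disjoint over $A$.
\end{enumerate}\end{lemma}
\begin{proof} (1) Let $c\ind_{Ba}b$ and $c\ind_{Bb}a$. Since $B\ind_{Aa}b$
and $B\ind_{Ab}a$, we get $Bc\ind_{Aa}b$ and $Bc\ind_{Ab}a$. So
$Bc\ind_Aab$, whence $c\ind_Bab$.

(2) Let $c\ind_{Aa}b'$ and $c\ind_{Ab'}a$, and choose $c\ind_{Aab'}b$. Then
$c\ind_{Aa}bb'$ and $c\ind_{Ab'}ab$. The latter gives $c\ind_{Abb'}a$, and
with $b'\ind_{Ab}a$ we obtain $c\ind_{Ab}a$. As also $c\ind_{Aa}b$,
disjointness yields $c\ind_Aa$. Hence $c\ind_Aab'$.\end{proof}

\begin{lemma}\label{meet} For all $a$, $b$ and $A$ there is $C\supseteq A$
with $C\ind_{Aa}b$ and $C\ind_{Ab}a$, such that $a$ and $b$ are disjoint
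over $C$.\end{lemma}
\begin{proof} The class $\C$ of all $C\supseteq A$ satisfying the two
independences contains $A$ and is closed under unions of chains. Take
$C\in\C$ as in Lemma \ref{chain}(2) for the tuple $ab$. If $c\ind_{Ca}b$ and
$c\ind_{Cb}a$, then $Cc\in\C$, so $c\ind_Cab$.\end{proof}

\begin{definition}\label{ample} Let $n\ge1$. A family $\Psi$ of partial
types is {\em $n$-ample} if there are a set $A$ and tuples $a_0,\ldots,a_n$,
where $a_n$ consists of realizations of members of $\Psi$ over $A$, such
that
\begin{enumerate}
\item $a_n\nind_Aa_0$;
\item $a_{i+1}\ind_{Aa_i}a_{<i}$ for all $i<n$;
\item $a_i$ and $a_{i+1}$ are disjoint over $Aa_{<i}$ for all $i<n$.
\end{enumerate}
It is {\em weakly one-based} if for all $A\subseteq B$ and every finite
tuple $a$ of realizations of members of $\Psi$ over $A$ there is
$a'\equiv_Ba$ with $a\ind_Ba'$ and $a\ind_{Aa'}B$. We apply these terms to a
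partial type $\pi$ by taking $\Psi=\{\pi\}$, and to $T$ by taking the family
of all types.\end{definition}
In the situations of Remark \ref{inter}, ampleness is the usual notion from
\cite{ev,pw}. The definition of weak one-basedness is that of \cite{bv},
relativized to $\Psi$. For general independence relations, variants along
the lines of condition (3) below are considered in \cite{bbkop}.

\begin{proposition}\label{wob} The following are equivalent, where in
{\rm(2)} and {\rm(3)} we let $A\subseteq B$ range over all sets, and $a$
over all tuples of realizations of members of $\Psi$ over $A$.
\begin{enumerate}
\item $\Psi$ is not $1$-ample.
\item There is $C\supseteq A$ with $C\ind_{Aa}B$, $C\ind_Ba$ and
$a\ind_CB$.
\item There is $D\supseteq B$ with $a\ind_BD$, such that $a\ind_{Aa'}D$ for
all $a'\equiv_Da$ with $a\ind_Da'$.
\item $\Psi$ is weakly one-based.\end{enumerate}\end{proposition}
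\begin{proof} $(1)\Rightarrow(2)$. Apply Lemma \ref{meet} to $a$ and $B$
over $A$. As $B,a$ do not witness $1$-ampleness over $C$, we have
$a\ind_CB$.

$(2)\Rightarrow(3)$. Put $D=BC$, and consider $a'\equiv_Da$ with
$a\ind_Da'$. Then $a\ind_CDa'$, so $a\ind_{Ca'}B$. By invariance
$C\ind_{Aa'}B$, whence $a\ind_{Aa'}B$. On the other hand $a\ind_BDa'$, so
$a\ind_{Ba'}D$. Thus $a\ind_{Aa'}D$.

$(3)\Rightarrow(4)$. Any $a'\equiv_Da$ with $a\ind_Da'$ will do.

$(4)\Rightarrow(1)$. Let $a$ consist of realizations of members of $\Psi$
over $A$, and be disjoint from $b$ over $A$. We have to show $a\ind_Ab$; by
Lemma \ref{disj}(2) and finite character we may assume that $a$ is finite.
Take $a'\equiv_{Ab}a$ with $a\ind_{Ab}a'$ and $a\ind_{Aa'}b$. By invariance
$a'$ and $b$ are disjoint over $A$. Using $a$ as the tuple $c$ in the
definition of disjointness, we get $a\ind_Aa'b$.\end{proof}

\begin{theorem}\label{main} Let $\ind$ be an independence relation in an
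arbitrary theory, $\Phi$ an $\emptyset$-invariant family of partial types,
and $\Psi$ a family of $\Phi$-analysable, or just weakly $\Phi$-analysable,
partial types. If no single member of $\Phi$ is $n$-ample, then $\Psi$ is
not $n$-ample.\end{theorem}
\begin{proof} Suppose $a_0,\ldots,a_n$ witness $n$-ampleness of $\Psi$ over
$A$. By Lemma \ref{weak} and Proposition \ref{dom} there are $B\supseteq A$,
some $\pi\in\Phi$ over $B$, and a tuple $\bar b$ of realizations of $\pi$
with
$$B\ind_Aa_0\ldots a_n,\qquad\bar b\ind_{Ba_n}a_{<n}\qquad\text{and}\qquad
\bar b\nind_Ba_0.$$
Let $i<n$. From $a_{i+1}\ind_{Aa_i}a_{<i}$ and $a_{i+1}\ind_{Aa_{<i}a_i}B$
we get $a_{i+1}\ind_{Ba_i}a_{<i}$. As $B\ind_{Aa_{<i}}a_ia_{i+1}$, the
tuples $a_i$ and $a_{i+1}$ are disjoint over $Ba_{<i}$ by Lemma
\ref{disj}(1). So conditions (2) and (3) of Definition \ref{ample} still
hold over $B$.

Now replace $a_n$ by $\bar b$; in (2) and (3) this only affects $i=n-1$. For
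this value of $i$, we have $\bar b\ind_{Ba_ia_n}a_{<i}$ and
$a_n\ind_{Ba_i}a_{<i}$, whence $\bar b\ind_{Ba_i}a_{<i}$. Moreover
$\bar b\ind_{Ba_{<i}a_n}a_i$, so $a_i$ and $\bar b$ are disjoint over
$Ba_{<i}$ by Lemma \ref{disj}(2). Since $\bar b\nind_Ba_0$, the tuples
$a_0,\ldots,a_{n-1},\bar b$ witness over $B$ that $\pi$ is
$n$-ample.\end{proof}

\begin{corollary}\label{one} For any independence relation, a partial type
which is (weakly) analysable in weakly one-based partial types is weakly
one-based.\end{corollary}
\begin{proof} Combine Proposition \ref{wob} with the case $n=1$ of Theorem
\ref{main}.\end{proof}

\begin{remark} We have used only automorphisms and the axioms for $\ind$,
and never compactness. We have made constant use of base monotonicity, which
is part of our transitivity axiom, so Kim-independence in non-simple
NSOP$_1$ theories is not covered.\end{remark}

\section{$\Sigma$-basedness}
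In this section $T$ is simple, $\ind$ is forking independence in $\M^{heq}$,
and $\Sigma$ is an $\emptyset$-invariant family of partial types. Following
\cite{wa04}, we write $\Scl(A)$ for the class of hyperimaginaries whose type
over $A$ is $\Sigma$-analysable, and call a type $p$ over $A$ {\em
$\Sigma$-based} if $\Cb(a/\Scl(B))\subseteq\Scl(Aa)$ for all $B\supseteq A$
and all tuples $a$ of realizations of $p$. The definition of {\em
$n$-$\Sigma$-ample} in \cite{pw} is obtained from Definition \ref{ample} by
taking the $\Sigma$-closure of the base in (1) and (2), and replacing (3) by
$$\Scl(Aa_{<i}a_i)\cap\Scl(Aa_{<i}a_{i+1})=\Scl(Aa_{<i}).$$

\begin{fact}[{\cite[Remark 1 and Lemma 3]{wa04}}]\label{scl} $\Scl$ is a
closure operator with $\bdd(A)\subseteq\Scl(A)$, and $A\ind_BC$ implies
$\Scl(A)\ind_{\Scl(B)}\Scl(C)$.\end{fact}

Let us write $a\ind^\Sigma_Ab$ for $a\ind_{\Scl(A)}b$.

\begin{lemma}\label{local} The relation $\ind^\Sigma$ is an independence
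relation implied by $\ind$, with closure $\Scl$. A family is $n$-ample for
$\ind^\Sigma$ if and only if it is $n$-$\Sigma$-ample, and a type is weakly
one-based for $\ind^\Sigma$ if and only if it is $\Sigma$-based.\end{lemma}
\begin{proof} Take a small $A'$ with $A\subseteq A'\subseteq\Scl(A)$ and
$a\ind_{A'}\Scl(A)$. If $a\ind^\Sigma_Ab$, then $a\ind_{A'}b$. So by Fact
\ref{scl}
$$a\ind\nolimits^\Sigma_Ab\quad\Longleftrightarrow\quad
\Scl(Aa)\ind_{\Scl(A)}\Scl(Ab).$$
Transitivity now follows from transitivity of forking along
$\Scl(A)\subseteq\Scl(Ab)\subseteq\Scl(Abc)$. Invariance, symmetry and
finite character are clear. By Fact \ref{scl} again $\ind$ implies
$\ind^\Sigma$, which gives extension and local character. The closure of $A$
is $\bdd(\Scl(A))=\Scl(A)$.

If $c\ind^\Sigma_{Aa}b$ and $c\ind^\Sigma_{Ab}a$, then
$\Cb(c/\Scl(Aab))\subseteq\Scl(Aa)\cap\Scl(Ab)$. With Remark \ref{inter}
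this shows that $a$ and $b$ are disjoint over $A$ for $\ind^\Sigma$ if and
only if $\Scl(Aa)\cap\Scl(Ab)=\Scl(A)$. So the two notions of ampleness
agree.

Let $a$ be a tuple of realizations of a type $p$ over $A$. If $p$ is
$\Sigma$-based and $a$ is disjoint from $b$ over $B\supseteq A$, then
$$\Cb(a/\Scl(Bb))\subseteq\Scl(Ba)\cap\Scl(Bb)=\Scl(B),$$
so $a\ind^\Sigma_Bb$. Thus $p$ is not $1$-ample for $\ind^\Sigma$, and
Proposition \ref{wob} applies. Conversely, suppose $p$ is weakly one-based
for $\ind^\Sigma$. Given $B\supseteq A$, take $C$ as in Proposition
\ref{wob}(2). Then
\[\Cb(a/\Scl(B))=\Cb(a/\Scl(BC))\subseteq\Scl(B)\cap\Scl(C)
\subseteq\Scl(Aa).\qedhere\]\end{proof}

As $\ind$ implies $\ind^\Sigma$, an analysis for forking is an analysis for
$\ind^\Sigma$. Hence Theorem \ref{main} for $\ind^\Sigma$ contains both
\cite[Theorem 11]{wa04} and its extension to non-$n$-$\Sigma$-ampleness in
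\cite{pw}.

A type $p$ over $A$ is {\em strongly $\Sigma$-based} if even
$\Cb(a/B)\subseteq\Scl(Aa)$ for all $B\supseteq A$ and all tuples $a$ of
realizations of $p$. Palac\'\i n and Wagner \cite[Section 4]{pw} conjectured
that
$$\Cb(a/B)\subseteq\Scl(\Cb(a/\Scl(B)))$$
always holds, which would make every $\Sigma$-based type strongly
$\Sigma$-based. Both statements fail.

\begin{example}\label{vector} Consider the two-sorted $\omega$-stable theory
of an infinite-dimensional vector space $V$ over an algebraically closed
field $F$, and put $\Sigma=\{x\in F\}$. For a set $C$ of real elements let
$\langle C\rangle$ be the $F$-span of $C\cap V$. Any two vectors outside
$\langle C\rangle$ are conjugate under a linear map fixing $C$ and $F$
pointwise. So the type $q$ of a non-zero vector has an invariant global
extension and is stationary, and its non-forking extension to $C$ says
$x\notin\langle C\rangle$. Adding scalars to $C$ does not change
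$\langle C\rangle$, so this extension is foreign to $\Sigma$. Hence
$\Scl(C)\cap V=\langle C\rangle$.

The type $q$ is $\Sigma$-based. Indeed, let $\bar a$ be a tuple of vectors
and $B$ a set. By Fact \ref{scl} we do not change $\Cb(\bar a/\Scl(B))$ if
we replace $B$ by a model $N\supseteq B$ with $N\ind_B\bar a$. Extend a
basis $\bar c$ of $\langle\bar a\rangle\cap\langle N\rangle$ to a basis
$\bar c\bar d$ of $\langle\bar a\rangle$. Then $\bar d\ind N\bar c$, so
$\bar a\ind_{\Scl(\bar c)}\Scl(N)$ by Fact \ref{scl}. As
$\bar c\subseteq\Scl(N)$, we get
$\Cb(\bar a/\Scl(N))\subseteq\Scl(\bar c)\subseteq\Scl(\bar a)$.

Now let $B=\{b_1,b_2\}$ be a basis of a plane $W$, and $a$ a generic element
of $W$ over $B$. Then $a\in\Scl(B)$, so
$\Scl(\Cb(a/\Scl(B)))=\Scl(a)$. On the other hand, $W$ is the only plane on
which the global generic type of $W$ concentrates, so its canonical
parameter $w$ is definable over $\Cb(a/B)$. Since $W$ is $F$-internal,
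$b_1\in\Scl(w)$. But $b_1\notin\langle a\rangle=\Scl(a)\cap V$. Therefore
$\Cb(a/B)\not\subseteq\Scl(a)$.\end{example}

\section{Rosy theories}
From now on $T$ is rosy, we work in $\M^{eq}$, and $\ind$ is
thorn-independence. We recall from \cite{on} that $\varphi(x,b)$ {\em
strongly divides} over $C$ if $b\notin\acl(C)$ and
$\{\varphi(x,b'):b'\equiv_Cb\}$ is $k$-inconsistent for some $k$; and that
$a\nind_AB$ if $\tp(a/AB)$ implies a finite disjunction of formulas, each of
which strongly divides over a superset of $A$. By \cite{on,ad} this is an
independence relation with $\cl=\acl$. Its foundation rank $U$ on types of
finite tuples is preserved under independent extensions, is invariant under
interalgebraicity, and satisfies the Lascar inequality
$U(a/Cb)+U(b/C)\le U(ab/C)$. The theory is {\em superrosy} if $U$ takes
ordinal values. A non-algebraic type $q$ over $B$ is {\em regular} if
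$b\ind_{B'}e$ whenever $B'\supseteq B$ and $b,e\models q$ satisfy
$b\ind_BB'$ and $e\nind_BB'$.

The existence of regular types and of types of rank one in this context is
studied in \cite{ho,ou}. We include the short arguments for the form we
need.

\begin{lemma}\label{coord} Let $a$ be a finite tuple not in $\acl(A)$.
\begin{enumerate}
\item If $B\supseteq A$ and $a\nind_AB$, then $a$ satisfies a formula
$\varphi(x,b)$ which strongly divides over some $C\supseteq A$, with
$a\ind_BCb$. In particular $b\in\acl(Ca)\setminus\acl(C)$.
\item If $U(a/A)<\omega$, there are $C\supseteq A$ with $a\ind_AC$ and
$b\in\acl(Ca)$ with $U(b/C)=1$.
\item If $T$ is superrosy, $\tp(a/A)$ is not foreign to the family of
regular types.\end{enumerate}\end{lemma}
\begin{proof} (1) Take a disjunction witnessing $a\nind_AB$, and choose all
the parameters involved independent from $a$ over $B$. Then $a$ satisfies
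one of the disjuncts. By $k$-inconsistency $b$ has only finitely many
conjugates over $Ca$.

(2) Put $m=U(a/A)$, take $B\supseteq A$ with $U(a/B)=m-1$, and apply (1).
Then $U(a/Cb)\ge U(a/BCb)=m-1$ and $U(b/C)\ge1$, while
$$U(a/Cb)+U(b/C)\le U(ab/C)=U(a/C)\le m.$$
So $U(b/C)=1$ and $U(a/C)=m$, whence $a\ind_AC$.

(3) Among all $B\supseteq A$ and finite $b$ with $a\ind_AB$ and
$a\nind_Bb$, take a pair with $U(b/B)$ minimal. We check that $\tp(b/B)$ is
regular. Let $B'\supseteq B$ and $e\equiv_Bb$ with $b\ind_BB'$ and
$e\nind_BB'$, and choose $B'e\ind_{Bb}a$. Then $B'\ind_Bab$, so $a\ind_AB'$.
As $U(e/B')<U(b/B)$, minimality gives $a\ind_AB'e$. Hence $a\nind_{B'e}b$,
and by minimality again $U(b/B'e)=U(b/B)$. Thus $b\ind_{B'}e$.\end{proof}

The next corollary extends Pillay's reduction to rank one for superstable
theories of finite rank \cite{pi}, and the reduction to regular types for
supersimple theories in \cite{pw}.

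\begin{corollary}\label{rosy}\leavevmode
\begin{enumerate}
\item A superrosy theory is $n$-ample if and only if one of its regular
types is.
\item A type $p$ over $A$ of finite rank in a rosy theory is $n$-ample if
and only if there are $a\models p$, $C\supseteq A$ and $b\in\acl(Ca)$ such
that $\tp(b/C)$ is $n$-ample of rank one.
\end{enumerate}
In particular, a rosy theory of finite rank is weakly one-based if and only
if all its types of rank one are.\end{corollary}
\begin{proof} By Lemma \ref{coord}(3), every type in a superrosy theory is
weakly analysable in regular types, so (1) follows from Theorem \ref{main}.
For (2), let $\Phi$ consist of the conjugates of all types $\tp(b/C)$ of
rank one with $C\supseteq A$ and $b\in\acl(Ca)$ for some $a\models p$. Lemma
\ref{coord}(2), applied to the extensions of $p$, shows that $p$ is weakly
$\Phi$-analysable. Conversely, each member of $\Phi$ is almost internal in
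the conjugates of $p$. So Theorem \ref{main} gives both implications. The
last assertion follows by Proposition \ref{wob}.\end{proof}

In finite rank, disjointness is just the usual intersection condition,
required to persist under the addition of independent parameters.

\begin{proposition}\label{generic} Suppose the elements of $a$ have finite
rank over $A$. Then $a$ and $b$ are disjoint over $A$ if and only if
$\acl(Ba)\cap\acl(Bb)=\acl(B)$ for all $B\supseteq A$ with
$B\ind_Aab$.\end{proposition}
\begin{proof} The condition is necessary by Lemma \ref{disj}(1) and Remark
\ref{inter}. Conversely, suppose $c\ind_{Aa}b$ and $c\ind_{Ab}a$, but
$c\nind_Aab$. Then $c\nind_Aa$. By Lemmas \ref{coord}(2), \ref{exist} and
\ref{reverse} there is a link $(B,\bar e)$ from $c$ to $a$ over $A$ for the
family of types of rank one. Adding to $B$ the longest initial segment of
$\bar e$ which is independent from $a$ over $B$, we may assume that $\bar e$
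is a single realization $e$. Then $e\in\acl(Ba)\setminus\acl(B)$.

Choose $Be\ind_{Aac}b$, so $Be\ind_{Ac}ab$. The hypotheses on $c$ now give
$Be\ind_{Aa}b$ and $Be\ind_{Ab}a$. The first of these and $B\ind_Aa$ yield
$B\ind_Aab$. The second yields $e\ind_{Bb}a$, whence
$e\in\acl(Bb)$.\end{proof}

Finally, call a partial type over $A$ {\em one-based} if
$a\ind_{\acl(Aa)\cap\acl(B)}B$ for all tuples $a$ of its realizations and
all $B\supseteq A$. By Remark \ref{inter} and Proposition \ref{wob} this
implies weak one-basedness. We show that it is not preserved under analyses,
even over models. The use of a partial linear map comes from the linear
o-minimal structures of Loveys and Peterzil \cite{lp}.

\begin{example}\label{torus} Let $R$ be the real line as an ordered
$\mathbb Q(\sqrt2)$-vector space with a constant for $1$, and let
$G=[0,1)^2$ with addition modulo $1$. Add a sort $X=R\times G$, whose only
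structure is the projection $f:X\to R$ and the action of $G$ by translation
on the second coordinate. This structure is interpretable in the o-minimal
structure $R$, and hence rosy \cite{on,ad}. Pass to a monster model. Every
definable subset of a power of $R$ is definable in the ordered vector space,
and with parameters in $R(N)$ if it is definable over a model $N$. By the
monotonicity theorem, $\acl$ satisfies exchange on $R$ over any set of
parameters.

{\em If $r\in R\setminus\acl(B)$, then $r\ind B$.} Otherwise take
$\varphi(x,b)$ and $C$ as in Lemma \ref{coord}(1), so $r\notin\acl(Cb)$. The
set defined by $\varphi(x,b)$ has infinitely many $C$-conjugates, so one of
its finitely many boundary points $s$ is not in $\acl(C)$. As
$s\in\acl(Cb)\subseteq\acl(Cr)$, exchange yields
$r\in\acl(Cs)\subseteq\acl(Cb)$, a contradiction.

{\em The sort $R$ is one-based.} Let $V$ be the span of a tuple $\bar r$ in
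$R$, put $V_0=V\cap\acl(B)$, and let $\bar s$ be a basis of $V$ over $V_0$.
Take a model $N\supseteq B$ with $N\ind_B\bar r$. Then $V\cap N=V_0$, so
$\bar s$ is linearly independent over $R(N)$. By quantifier elimination for
ordered vector spaces it is algebraically independent over $N$. The previous
paragraph gives $\bar s\ind\acl(B)$. Hence $\bar r\ind_EB$ whenever
$V_0\subseteq E\subseteq\acl(B)$.

Now let $N$ be any small model, and $x\in X$ with $u=f(x)\notin N$. Put
$X_u=f^{-1}(u)$. Any point of $X_u$ defines a bijection between $X_u$ and
$G$, so $(u,x)$ is an analysis of $\tp(x/N)$ in $R$.

{\em The type $\tp(x/N)$ is not one-based.} For $|s|<1$ let $v(s)\in G$ be
$(s,\sqrt2s)$ modulo $1$. Take $t\in(0,1)\setminus\acl(Nx)$, and put
$x'=x+v(t)$. For $g\in G$ let $\tau_g$ translate $X_u$ by $g$ and fix all
other real elements; this is an automorphism over $Nu$. So all points of
$X_u$ have the same type over $Nu$, of rank $2$. As $U(x'/Nx)=1$, we get
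$x\nind_{Nu}x'$. It remains to prove
$$\acl(Nx)\cap\acl(Nx')=\acl(Nu).$$

Let $e$ lie in the intersection. The action $g\mapsto\tau_g$ on the sort of
$e$ is definable, so the stabilizer $H$ of $e$ is a definable subgroup of
$G$. For every $t'\equiv_{\acl(Nx)}t$ we have $e\in\acl(N,x+v(t'))$, whence
$\tau_{-v(t')}(e)\in\acl(Nx)$. There are unboundedly many such $t'$, so
infinitely many give the same element $\tau_{-v(t')}(e)$. Taking
differences, the definable set $\{s:v(s)\in H\}$ is infinite, and contains
an interval.

In the standard model, a definable subgroup of the torus which contains the
image of an interval under $v$ is dense, as $\sqrt2$ is irrational. By
o-minimality it has interior, and by connectedness it is the whole torus.
For each definable family of subgroups this is a first-order statement, so
$H=G$. Consequently $e\in\acl(Ny)$ for every $y\in X_u$. Choosing
$y\ind_{Nu}e$, we obtain $e\in\acl(Nu)$.

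Thus $\tp(x/N)$ is analysable in a one-based sort without being one-based.
It is weakly one-based by Corollary \ref{one}.\end{example}

\end{document}
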